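\documentclass[onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Reentrant Anderson transitions in branched Su-Schrieffer-Heeger chains with random-dimer disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can stronger random disorder turn a completely localized system back into a metal? The Su-Schrieffer-Heeger chain with random-dimer disorder suggests that it can, but its reentrant extended states are confined to isolated energies. We prove that the reentrance becomes a true Anderson transition when the chain branches every $\ell$ cells, with $\ell$ large. As the disorder $W$ grows, absolutely continuous spectrum gives way to dynamical localization of the whole spectrum, reappears, and disappears again. For dimerization $\Delta>0$, the reentrant metal occupies the window $4\sqrt\Delta\le W<2(1+\Delta)$ in the limit of large $\ell$, with at most three exceptional values of $W$. Its extended bands have width of order $\ell^{-1/2}$, and of order $\ell^{-1/4}$ at the onset. Longer unit cells produce any prescribed number of alternations between metal and insulator. We also find all zeros of the Lyapunov exponent of the unbranched chain.
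\end{abstract}

\maketitle

\section{Introduction}

The competition between lattice structure and disorder is a central theme of condensed-matter physics. The Su-Schrieffer-Heeger (SSH) chain \cite{SSH} is one of its simplest settings. Independent on-site disorder localizes all states in one dimension \cite{Anderson,AALR}, while short-range correlations can spare a few of them, as in the random-dimer model \cite{DWP}. The surviving states sit at critical energies, where the transfer matrices of the two building blocks commute \cite{JSS}. Further exceptional energies occur at special disorder strengths \cite{DBG}.

Dimerization can make localization non-monotonic in the disorder. This was found numerically in a quasiperiodic chain \cite{Roy}, and by Zuo and Kang in the SSH chain with random-dimer disorder \cite{ZK}. The latter effect was observed in a photonic lattice and attributed to a crossing of bands \cite{Xu}. For quasiperiodic chains, the mechanism has since been analyzed in detail \cite{Chang}, and a recovery of vanishing Lyapunov exponents over a band has been proved for weakly coupled dimers \cite{YT}. The random case has remained weaker. Only about $\sqrt L$ of the $L$ states are extended \cite{ZK}, and the mean normalized participation ratio decreases with $L$ \cite{Xu}. The infinite random chain has no metallic phase to reenter.

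Trees, on the other hand, do support metals \cite{ACTA}. Their absolutely continuous spectrum survives weak disorder \cite{Klein,ASW,FHS,KLW}, and disorder can create extended states outside the clean band \cite{AW}. For trees of disordered scatterers or wires, the transition is governed by the transmission of one link \cite{Shapiro,Wires}. To our knowledge, none of these works produces a metal at a disorder stronger than one which localizes the entire spectrum.

Here we obtain such a metal by letting the chain of Ref.~\cite{ZK} branch at arbitrarily long intervals. We prove that (i) the branched chain is successively a metal, an insulator, a metal and an insulator; (ii) the reentrant window has explicit limiting boundaries; (iii) the mobility edges lie at a distance of order $\ell^{-1/2}$ from the resonances; and (iv) longer cells give arbitrarily many reentrances. Section~\ref{Model} defines the model and states the main theorem. The unbranched chain is treated in Sec.~\ref{Chain}, and criteria for extended and localized states are derived in Secs.~\ref{Extended} and \ref{Localized}. They are applied in Secs.~\ref{Transition} and \ref{Multiple}, and Sec.~\ref{Conclusion} concludes.

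\section{Model and Result}\label{Model}

A \emph{wire} is an SSH chain of $\ell$ cells, each with two sites $a$ and $b$. Starting from a root wire, we join the last site of every wire to the first sites of $K$ new wires. The single-particle Hamiltonian is
\begin{equation}
H=\sum_n\left[t_1(a_n^\dagger b_n+\mathrm{H.c.})+\epsilon_n(a_n^\dagger a_n+b_n^\dagger b_n)\right]+\sum_{n\to m}t_{nm}(b_n^\dagger a_m+\mathrm{H.c.}).
\end{equation}
Here $t_1=1+\Delta$ and $t_2=1-\Delta$. The intercell hopping $t_{nm}$ equals $t_2$ inside a wire and $t_2/\sqrt K$ at a junction. Independently, each cell is of type A ($\epsilon_n=0$) with probability $1-q$, or of type B ($\epsilon_n=W$) with probability $q$, where $0<q<1$. For $K=1$ this is the chain of Ref.~\cite{ZK}, with $W=\epsilon_b$. Unless stated otherwise, $K\ge2$. The branching per cell, $K^{1/\ell}$, is arbitrarily close to one for large $\ell$.

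We call $H$ \emph{metallic} in an open set $J$ if, almost surely, its spectrum contains $J$ and is purely absolutely continuous there. Let $|u|$ be the generation of the wire containing the site $u$, and let $P_I$ be the spectral projection of $H$ onto $I$. We call $H$ \emph{localized} in $I$ if, for all sites $u,v$,
\begin{equation}\label{DL}
\Ex\sup_{|\varphi|\le1}\left|\langle u|\varphi(H)P_I|v\rangle\right|\le C_vK^{-2|u|},
\end{equation}
where $\varphi$ runs over Borel functions. Generation $n$ has $2\ell K^n$ sites, so this bound is summable with an exponential weight. It implies that all moments of the displacement stay bounded in time. By the RAGE theorem \cite{AWbook}, it also implies pure point spectrum in $I$, with exponentially decaying eigenfunctions. Define
\begin{equation}
Q(E)=E(E-W)+4\Delta,\quad W_-=4\sqrt\Delta,\quad W_+=2t_1,\quad W_1=\sqrt2\,t_1,\quad W_2=2\sqrt{t_1^2+t_2^2}.
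\end{equation}

\begin{theorem}\label{main}
Let $0<\Delta<1$, and let $\mathcal W$ be a compact subset of $(0,\infty)\setminus\{W_+,W_1,W_2\}$. There are $c,C>0$, depending only on $\Delta,q,K,\mathcal W$, such that the following holds for every $\ell\ge1$.
\begin{enumerate}
\item[(a)] If $0\le W\le c\ell^{-1/2}$, then $H$ is metallic in some interval.
\item[(b)] If $W\in\mathcal W$ and $W<W_+$, then $H$ is metallic in $\{E:|Q(E)|<c\ell^{-1/2}\}$ and localized in $\{E:|Q(E)|\ge C\ell^{-1/2}\}$.
\item[(c)] If $W\in\mathcal W$, $W>W_+$ and $\ell\ge C$, then $H$ is localized at all energies.
\end{enumerate}
\end{theorem}

The minimum of $Q$ is $(W_-^2-W^2)/4$. For $W\in\mathcal W$ below $W_-$, the entire spectrum is therefore localized as long as $W_-^2-W^2\ge4C\ell^{-1/2}$. The metal has returned once $W_-^2-W^2<4c\ell^{-1/2}$. At $W=W_-$ the extended band has width of order $\ell^{-1/4}$. For $W_-<W<W_+$ there are two bands of width of order $\ell^{-1/2}$, surrounded by localized states. At $\Delta=1/2$ the window is $2\sqrt2\le W<3$, which contains the value $2.9$ examined numerically in Ref.~\cite{ZK}.

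All proofs start from one recursion. Let $g_v$ be the diagonal element at $v$ of the resolvent $(H-z)^{-1}$ of the subtree formed by $v$ and its descendants. Then $g_v^{-1}=\epsilon_v-z-\sum_{v'}t_{vv'}^2g_{v'}$, where the sum runs over the children of $v$. Put $\Gamma=t_2g_a$ at the first site of a cell. Adding one cell in front transforms $\Gamma$ by the M\"obius action of $T(z-\epsilon_n)$, where
\begin{equation}\label{T}
T(x)=\frac1{t_1t_2}\begin{pmatrix}-t_2^2&-t_2x\\ t_2x&x^2-t_1^2\end{pmatrix},\qquad \det T=1,\qquad T^{-1}=\sigma_xT\sigma_x .
\end{equation}
This is also the transfer matrix from $(\psi(a_{n+1}),-\psi(b_n))$ to $(\psi(a_n),-\psi(b_{n-1}))$. Write $M_n$ for a product of $n$ independent cell matrices, and $M=M_\ell$. The value of $\Gamma$ at the entrance of a wire is determined by the values $\Gamma_i$ of its children:
\begin{equation}\label{rec}
\Gamma=M(\Gamma_*),\qquad \Gamma_*=\frac1K\sum_{i=1}^K\Gamma_i .
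\end{equation}
The quantities $M,\Gamma_1,\dots,\Gamma_K$ are independent.

\subsection{Resonances of the unbranched chain}\label{Chain}

In this subsection $0<|\Delta|<1$ and $W>0$. Set $x=E$, $y=E-W$, $T_A=T(x)$ and $T_B=T(y)$. Equation~\eqref{T} shows that neither matrix is $\pm1$ and that $T_A\ne\pm T_B$. The fixed points $\zeta$ of $T(x)$ satisfy
\begin{equation}\label{F}
\zeta+\frac1\zeta=-F(x),\qquad F(x)=\frac{x-4\Delta/x}{t_2},\qquad F(x)-F(y)=\frac{WQ(E)}{t_2xy},
\end{equation}
with $F(0)=\infty$. Thus $T(x)$ is elliptic exactly when $|F(x)|<2$. The two matrices share a fixed point exactly when $Q(E)=0$. This is the commutation criterion of Refs.~\cite{DWP,JSS} for the present cells.

Call $(E,W)$ \emph{regular} if the group generated by $T_A,T_B$ is noncompact and preserves no finite set of real directions. At a regular point, Furstenberg's theorem gives a Lyapunov exponent $\gamma>0$, and
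\begin{equation}\label{Fur}
n^{-1}\Ex\ln\|M_n\mathbf e\|\to\gamma\quad\text{uniformly over unit vectors }\mathbf e
\end{equation}
(Ref.~\cite{BL}, Part A, Chaps.~II and III).

\begin{lemma}\label{reg}
If $F(x)\ne F(y)$ and at most one of $T_A$, $T_B$, $T_AT_B$ is traceless, then $(E,W)$ is regular.
\end{lemma}
\begin{proof}
A compact group has a common fixed point in the upper half-plane. A group that preserves a finite set of three or more directions is finite, hence compact. An invariant direction is itself a common fixed point. All these cases are excluded by $F(x)\ne F(y)$. If a pair of directions is invariant, at least one generator must exchange them. Then two of the three matrices exchange them, and a matrix that does so is traceless.
\end{proof}

We have $\tr T(x)=(x^2-t_1^2-t_2^2)/(t_1t_2)$. If both generators are traceless, then $W=W_2$ and $E=W/2$. If one is traceless, direct multiplication gives $\tr T_AT_B=(W^2-2t_1^2)/t_1^2$, which vanishes only at $W=W_1$. These are the analogues of the exceptional points of Ref.~\cite{DBG}. At them the group is generated by two half-turns. A pair of directions is then exchanged with positive probability, their logarithmic stretching factors are opposite, and $\gamma=0$.

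The remaining candidates for $\gamma=0$ are the real zeros of $Q$,
\begin{equation}
E_\pm=\tfrac12\left(W\pm\sqrt{W^2-16\Delta}\right),\qquad F(E_\pm)=\pm\sqrt{W^2-16\Delta}/t_2 .
\end{equation}
There the two matrices commute. They are elliptic for $W<W_+$ and parabolic for $W=W_+$, so $\gamma=0$ in both cases.

For $W>W_+$, consider $E_+$. We can write $x=k(t_1+t_2)$ and $y=(t_2-t_1)/k$ with $k>1$. The common fixed point $\zeta=-1/\nu$, with $\nu>1$, obeys
\[
\nu+1/\nu=k+1/k+(t_1/t_2)(k-1/k),
\]
so $\nu>k$. The eigenvalues on $(\zeta,1)$ are $\lambda_A=(\nu x-t_2)/t_1$ and $\lambda_B=(\nu y-t_2)/t_1$. They satisfy
\begin{equation}\label{lam}
\lambda_A>1,\qquad\lambda_A\lambda_B=-\nu^2,\qquad|\lambda_B|=1+\frac{t_1-t_2}{t_1}\left(\frac\nu k-1\right).
\end{equation}
Hence $\gamma=\big|(1-q)\ln\lambda_A+q\ln|\lambda_B|\big|$, and $|\lambda_B|>1$ exactly when $\Delta>0$. The energy $E_-$ is equivalent with A and B interchanged, because $T(-x)=\sigma_zT(x)\sigma_z$. We have proved the following.

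\begin{proposition}\label{chain}
Every $(E,W)$ with $Q(E)\ne0$ and $W\notin\{W_1,W_2\}$ is regular. The Lyapunov exponent of the chain vanishes precisely in these cases:
\begin{enumerate}
\item[(i)] $E=E_\pm$ is real and $W\le W_+$;
\item[(ii)] $W=W_1$ and $x^2$ or $y^2$ equals $t_1^2+t_2^2$, or else $W=W_2$ and $E=W/2$;
\item[(iii)] $\Delta<0$, $W>W_+$, and $(E,q)$ equals $(E_+,q_*)$ or $(E_-,1-q_*)$, where $q_*=\ln\lambda_A/\ln|\lambda_A/\lambda_B|$.
\end{enumerate}
\end{proposition}

The zero set is always finite, so the chain has no absolutely continuous spectrum, by the Ishii-Pastur theorem \cite{AWbook}. For $\Delta>0$, the weak-disorder coexistence region seen in Ref.~\cite{ZK} is a finite-size effect. Case (iii) is an additional critical point of the topological regime, whose position depends on the concentration.

\begin{lemma}\label{gap}
Let $\Delta>0$ and $W>W_+$. The points $(E_\pm,W)$ have neighborhoods, independent of $\ell$, in which $E$ is outside the spectrum of the branched chain.
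\end{lemma}
\begin{proof}
By Eq.~\eqref{lam}, the common real fixed point $\zeta\ne0$ is attracting for both maps. For nearby $(E,W)$, both maps send a small interval around $\zeta$ into itself, and so does averaging. Truncate the tree after finitely many generations, with the boundary value $\Gamma_*=\zeta$. Then every $g_a=\Gamma/t_2$ is finite and nonzero. So is every $g_b^{-1}=\epsilon-E-t_2\Gamma$, since it is close to $t_1\lambda\zeta$ with $\lambda$ the eigenvalue of that cell. The determinant $\prod_vg_v^{-1}$ therefore does not vanish. The truncations have a common spectral gap, which persists in their strong limit $H$.
\end{proof}

\subsection{Extended states}\label{Extended}

Choose a center $\zeta$ in the upper half-plane and use the disk coordinate $w=(\Gamma-\zeta)/(\Gamma-\bar\zeta)$. Equation~\eqref{rec} becomes $w=f(w_*)$, where $f$ is the random map of one wire. As in Ref.~\cite{FHS}, we measure the distance from the center by
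\begin{equation}\label{R}
R(w)^2=\frac{|w|^2}{1-|w|^2}=\frac{|\Gamma-\zeta|^2}{4\im\Gamma\,\im\zeta}.
\end{equation}
The function $R^2$ is convex in $\Gamma$, and $R$ is the hyperbolic sine of half the hyperbolic distance. We write $\|X\|_p=(\Ex|X|^p)^{1/p}$. The criterion below is uniform in $\ell$ and does not require $W$ to be small.

\begin{proposition}\label{metal}
For every $\kappa>0$ there is $\varepsilon_0=\varepsilon_0(K,\kappa)>0$ with the following property. Suppose that at a real point $(E,W)$, for some center $\zeta$,
\begin{equation}\label{metalhyp}
\|R(f(0))\|_4<\varepsilon\le\varepsilon_0,\qquad|1-\Ex f'(0)|>\kappa .
\end{equation}
Then $H$ is metallic in an interval around $E$, for this and all nearby values of $W$.
\end{proposition}

\begin{proof}
A wire has finitely many configurations. Hence Eq.~\eqref{metalhyp} persists for nearby $W$ and for nearby $z$ with $\im z>0$. Fix such a $z$. The recursion for $g_v$ shows that every $f$ maps the unit disk into a smaller disk $|w|<\varrho<1$.

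We deform the recursion to $w=\tau f(w_*)$, with $0\le\tau\le1$. By the Schwarz-Pick lemma, averaging does not expand the largest hyperbolic distance between two sets of data, and $\tau f$ contracts distances by the factor $\varrho$. The deformed recursion thus has a unique solution on the tree, continuous in $\tau$. It vanishes at $\tau=0$ and is the Green function at $\tau=1$. We will use
\begin{equation}\label{half}
|1-\tau p|\ge\tfrac12|1-p|\qquad(|p|\le1,\ 0\le\tau\le1).
\end{equation}

Let $m_p=\|R(w)\|_p$. The triangle inequality and the addition formula for $\sinh$ give
\[
R(\tau f(w_*))\le[1+2R(f(0))]R(w_*)+R(f(0)).
\]
If $\varepsilon_0\le0.02$, independence yields
\begin{equation}\label{mp}
m_p\le1.04\,\|R(w_*)\|_p+\varepsilon\qquad(p=2,4).
\end{equation}
By convexity and the independence of the children,
\[
\|R(w_*)\|_4^4\le\frac{m_4^4+(K-1)m_2^4}K\le\frac{m_4^4+m_2^4}2 .
\]
Since $1.04\times2^{-1/4}<7/8$, we obtain
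\begin{equation}\label{m4}
m_4\le7m_2+8\varepsilon .
\end{equation}

To bound $m_2$, put $\mu=\max_i|w_i|$, so that $\|\mu^2\|_2\le\sqrt K\,m_4^2$. The map $(w_i)\mapsto w_*$ is holomorphic from the polydisk to the disk. It fixes the origin and has linear part $K^{-1}\sum_iw_i$. The maximum principle gives
\[
|w_*|\le\mu,\qquad\Big|w_*-K^{-1}\sum_iw_i\Big|\le2\mu^2,\qquad|f(w_*)-f(0)-f'(0)w_*|\le3\mu^2 .
\]
Taking the mean of the recursion and using Eq.~\eqref{half}, we find
\[
\tfrac\kappa2|\Ex w|\le\varepsilon+5\sqrt K\,m_4^2 .
\]
Moreover $R(w_*)\le|w_*|+R(w_*)^2$, and $\|K^{-1}\sum_iw_i\|_2\le m_2/\sqrt2+|\Ex w|$. Therefore
\[
\|R(w_*)\|_2\le m_2/\sqrt2+|\Ex w|+3\sqrt K\,m_4^2 .
\]
Since $1.04/\sqrt2<3/4$, Eqs.~\eqref{mp} and \eqref{m4} now give $m_4\le C_1(\varepsilon+m_4^2)$, with $C_1=C_1(K,\kappa)$. If $4C_1^2\varepsilon_0<1$, this excludes the value $m_4=2C_1\varepsilon$. By continuity in $\tau$, the Green function satisfies
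\begin{equation}\label{moment}
\|R(w)\|_4<2C_1\varepsilon,
\end{equation}
uniformly as $\im z\downarrow0$.

Equation~\eqref{moment} bounds $\Ex(\im\Gamma)^{-2}$. It also bounds $\Ex(\im g_v)^{-2}$ at every site. Indeed, $g_v$ is the image of $\Gamma_*$ under a holomorphic self-map of the half-plane that moves $\zeta$ a bounded distance. The full resolvent obeys $|G(v,v)|\le(t_{vv'}^2\im g_{v'})^{-1}$ for any child $v'$ of $v$. By Fatou's lemma, on a small interval $J$ around $E$,
\[
\liminf_{\eta\downarrow0}\int_J|G(v,v;E'+i\eta)|^2dE'<\infty
\]
almost surely, for all $v$. This condition implies that the spectral measure of $v$ is purely absolutely continuous in $J$ (Ref.~\cite{Klein}, Theorem 4.1). Fatou's lemma also gives $\im\Gamma(E'+i0)>0$ for almost every $E'\in J$, so $J$ lies in the spectrum.
\end{proof}

\subsection{Localized states}\label{Localized}

The disorder takes only two values, so we cannot average over a smooth potential. Instead we show that long wires make the law of $\Gamma$ H\"older continuous, adapting an idea from the theory of random matrix products \cite{Guivarch,CKM}. We then combine fractional moments \cite{AM} with the two-box argument of multiscale analysis \cite{vDK}.

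\begin{proposition}\label{ins}
For $0<s\le1$ and $C_0\ge1$ there is $L_0=L_0(s,C_0,K)$ with the following property. Let $I$ be compact. Suppose that for each $E\in I$ there is $\xi\in[1,\ell/L_0]$ such that
\begin{equation}\label{Hyp}
\Ex\|M_n\mathbf e\|^{-s}\le C_0e^{-n/\xi},\qquad\Ex\|M_n\|^s\le C_0e^{C_0n/\xi}
\end{equation}
for all $n\le\ell$ and all unit vectors $\mathbf e$. Then $H$ is localized in $I$.
\end{proposition}

\begin{proof}
By the last relation in Eq.~\eqref{T}, the same bounds hold for $M_n^{-1}$. A \emph{box} $\Lambda$ consists of a wire and its descendants down to a fixed generation. We define $H_\Lambda$ by restricting $H$ and adding the potential $-t_2\Gamma_*$ at the end of each bottom wire. Here $\Gamma_*$ is the mean of $K$ auxiliary independent variables, uniform on $[-1,1]$. Equation~\eqref{rec} then holds in the box. We work at a real energy $E\in I$ and write $G_\Lambda=(H_\Lambda-E)^{-1}$.

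\emph{Step 1: regularity of $\Gamma$.} For $p\in\mathbb R\cup\{\infty\}$, let $\hat p$ be a unit vector along $(p,1)$. Put $\langle p\rangle=\sqrt{1+p^2}$ and
\[
d(p,p')=|\det(\hat p,\hat p')|=\frac{|p-p'|}{\langle p\rangle\langle p'\rangle}.
\]
Set $\alpha=s/(4C_0)$ and $A=4C_0(1+e^{C_0})$. We claim that, for large $L_0$ and in every box,
\begin{equation}\label{Holder}
\Prob\{d(\Gamma,p)\le r\}\le Ar^\alpha\qquad\text{for all }p\text{ and all }r>0 .
\end{equation}
The auxiliary variables satisfy this bound. We assume it for the children and prove it for the parent.

First consider the averaging. Suppose that $|\Gamma_i|$ is the largest of the $K$ moduli, and fix the other children. Then $|\Gamma_*|\le|\Gamma_i|$. Two such values of $\Gamma_i$ that both place $\Gamma_*$ within distance $r$ of $p$ are therefore within distance $2Kr$ of each other. Summing over $i$ gives
\begin{equation}\label{avg}
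\Prob\{d(\Gamma_*,p)\le r\}\le KA(2Kr)^\alpha .
\end{equation}
Now let $r<1$ and $n=\lceil\alpha\xi\ln(1/r)\rceil$. Then $e^{-n/\xi}\le r^\alpha$ and $e^{C_0n/\xi}\le e^{C_0}r^{-s/4}$.

If $n\le\ell$, write $\Gamma=M_n(\Gamma')$, where $M_n$ belongs to the first $n$ cells and is independent of $\Gamma'$. The event $d(\Gamma,p)\le r$ implies
\[
\|M_n^{-1}\hat p\|\le\|M_n\hat\Gamma'\|^{-1}+2r\|M_n\| .
\]
So $\|M_n\hat\Gamma'\|\le1$, or $\|M_n\|\ge1/r$, or $\|M_n^{-1}\hat p\|\le3$. By Eq.~\eqref{Hyp} and Markov's inequality, the total probability is at most $(4C_0+C_0e^{C_0})r^\alpha\le Ar^\alpha$.

If $n>\ell$, Eq.~\eqref{Hyp} gives $\Prob\{r\|M\|^2>1/4\}\le2C_0e^{C_0}r^{s/4}\le Ar^\alpha/2$. Outside this event, $d(\Gamma,p)\le r$ implies $\|M^{-1}\hat\Gamma\|\ge\frac12\|M^{-1}\hat p\|$, and hence
\[
d(\Gamma_*,M^{-1}(p))\le2r\|M^{-1}\hat p\|^{-2}.
\]
By Eq.~\eqref{avg} and Jensen's inequality, this has probability at most
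\[
KA(4Kr)^\alpha\,\Ex\|M^{-1}\hat p\|^{-2\alpha}\le4K^2(C_0e^{-L_0})^{1/(2C_0)}Ar^\alpha .
\]
For large $L_0$ this is at most $Ar^\alpha/2$, which proves Eq.~\eqref{Holder}.

\emph{Step 2: fractional moments.} Set $\sigma=\alpha/6$. From now on, constants $C$ may depend on $\ell$, $W$ and $I$, but not on the box or on $E\in I$. Equation~\eqref{Holder} with $p=\infty$ gives $\Ex\langle\Gamma\rangle^{3\sigma}\le1+A$. Each $g_v$ is the image of a variable $\Gamma_*$ under an independent M\"obius map of bounded distortion. By Eq.~\eqref{avg}, it is almost surely finite and nonzero, and
\begin{equation}\label{gv}
\Ex(|g_v|+|g_v|^{-1})^{3\sigma}\le C .
\end{equation}

Follow the solution that satisfies the bottom boundary conditions along a descending path of wires $0,\dots,k$. Its transfer vectors $\Psi_j\propto(\Gamma_j,1)$ at the entrances obey
\[
\Psi_j=M^{(j)}S_j\Psi_{j+1},\qquad S_j=\frac1{\sqrt K}\begin{pmatrix}1&\Sigma_j\\0&K\end{pmatrix}.
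\]
Here $M^{(j)}$ is the matrix of wire $j$, and $\Sigma_j$ is the sum of $\Gamma$ over the $K-1$ side branches. These matrices and the direction of $\Psi_k$ are all independent, and $\Ex\|S_j^{-1}\|^{3\sigma}\le2K(1+A)$. By successive conditioning, the ratio $\mathcal R_k=\|\Psi_k\|/\|\Psi_0\|$ satisfies
\begin{equation}\label{ratio}
\Ex\,\mathcal R_k^{3\sigma}\le\vartheta^{3k},\qquad\vartheta^3=2K(1+A)(C_0e^{-L_0})^{1/(8C_0)} .
\end{equation}
We can make $\vartheta<1$ as small as we wish by increasing $L_0$, without changing $\sigma$.

Let $\phi_v$ be the column at $v$ of the resolvent of the subtree of $\Lambda$ rooted at $v$. Transfer within one wire costs a bounded factor. Thus $|\phi_v(u)|\le C\langle g_v\rangle\mathcal R_k$ if $u$ is a descendant of $v$ lying $k\ge0$ generations below it. Repeated Schur complements give $G_\Lambda=\sum_vg_v^{-1}|\phi_v\rangle\langle\phi_v|$. H\"older's inequality with Eqs.~\eqref{gv} and \eqref{ratio} now yields
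\begin{equation}\label{FM}
\Ex|G_\Lambda(o,u)|^\sigma\le C\vartheta^k,\qquad\Ex\|G_\Lambda\|^\sigma\le C|\Lambda|^2 ,
\end{equation}
where $o$ is the top site of the box and $u$ lies $k$ generations below it.

\emph{Step 3: all energies at once.} Fix $v$, and let $|u|\in\{2n,2n+1\}$ with $n>|v|+3$. For smaller $n$, Eq.~\eqref{DL} is trivial. Let $\Lambda$ be the box of generations $0,\dots,n-1$, and $\Lambda'$ the box of generations $n,\dots,3n-1$ that contains $u$. They are independent. Each has at most $CK^{2n}$ sites, and at most $K^{2n}$ \emph{boundary sites}, which are those coupled to the outside. Call $v$ and $u$ their respective \emph{centers}.

Consider the Green function of either box from its center to a bottom boundary site $v'$. By the resolvent identity, it is bounded by $t_2$ times the norm of the resolvent, times the Green function from the top of a sub-box to $v'$. We take the sub-box that starts one generation below the center. The top site of $\Lambda'$ is covered directly by Eq.~\eqref{FM}. The Cauchy-Schwarz inequality therefore gives, for every boundary site,
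\begin{equation}\label{cb}
\Ex|G(\text{center},v')|^{\sigma/2}\le C_vK^{2n}\vartheta^{n/2}.
\end{equation}

Put $\varepsilon=K^{-6n}$, $\delta=K^{-10n/\sigma}$ and $h=\varepsilon\delta^2/4$. Choose an $h$-net in $I$ with at most $C/h$ points. The probability that some Green function in Eq.~\eqref{cb} exceeds $\varepsilon/2$ at some net point is at most
\[
C_vh^{-1}\varepsilon^{-\sigma/2}K^{4n}\vartheta^{n/2}\le C_vK^{-4n},
\]
provided $\vartheta$ is small in terms of $K$ and $\sigma$. This fixes $L_0$. At distance at least $\delta$ from the spectrum of a box, shifting the energy by at most $h$ changes its resolvent by at most $\varepsilon/2$. So, outside the above event, the center-to-boundary Green functions of that box are at most $\varepsilon$ at all such energies in $I$.

Suppose that some $E\in I$ is within $\delta$ of both spectra. Then, for some eigenvalue of $H_\Lambda$, a nearest point of $I$ is within $3\delta$ of the spectrum of $H_{\Lambda'}$. By independence and Eq.~\eqref{FM}, this has probability at most $C|\Lambda||\Lambda'|^2\delta^\sigma\le CK^{-4n}$.

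Thus, with probability at least $1-C_vK^{-4n}$, we can split $I$ into disjoint Borel sets $J$ and $J'$. On $J$ the center-to-boundary Green functions of $\Lambda$ are at most $\varepsilon$, and on $J'$ the same holds for $\Lambda'$. For $E\in J$ we have the identity of finitely supported vectors
\[
|v\rangle=(H-E)G_\Lambda(E)|v\rangle-(H-H_\Lambda)G_\Lambda(E)|v\rangle .
\]
Integrate it over $J$ against the spectral measure of $H$. The first term drops out, and the second involves only boundary values. Hence $\|P_J|v\rangle\|\le CK^{2n}\varepsilon=CK^{-4n}$, and likewise $\|P_{J'}|u\rangle\|\le CK^{-4n}$. The matrix element in Eq.~\eqref{DL} is at most the sum of these two norms. On the exceptional event it is at most one. This proves Eq.~\eqref{DL}.
\end{proof}

\begin{lemma}\label{compact}
On a compact set of regular points, Eq.~\eqref{Hyp} holds with $s$, $C_0$, $\xi$ independent of the point and of $\ell$.
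\end{lemma}
\begin{proof}
By Eq.~\eqref{Fur} and continuity, each point has a neighborhood and an integer $k$ for which $\Ex\ln\|M_k\mathbf e\|\ge1$ for all unit vectors. The logarithm is bounded, so $\Ex\|M_k\mathbf e\|^{-s}\le1-s/2$ for all small $s$. Iteration and a finite cover give the first bound. The second follows from the boundedness of the cell matrices.
\end{proof}

\subsection{Reentrant metal-insulator transition}\label{Transition}

It remains to check the two criteria close to a resonance. The expansion we use is of the type that gives the quadratic vanishing of $\gamma$ in Ref.~\cite{JSS}. In a disk coordinate, a real cell matrix takes the form
\[
T=\begin{pmatrix}a&a\beta\\ \bar a\bar\beta&\bar a\end{pmatrix},\qquad|a|^{-2}=1-|\beta|^2 .
\]
Put $\chi_k=\Ex(a/\bar a)^k$. When $T_A$ is elliptic, center the disk at its fixed point and let $\rho=|\beta_B|$.

\begin{lemma}\label{weak}
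Let $E$ stay in a compact set where $T_A$ is elliptic. Let $\rho$ be small and $\chi_1$ be bounded away from $1$. After a shift of the center by $O(\rho)$, the following hold with uniform constants.
\begin{enumerate}
\item[(a)] If $\ell\rho^2$ is small, then $\|R(f(0))\|_4+|\Ex f'(0)-\chi_1^\ell|\le C\rho\sqrt\ell$.
\item[(b)] If $\rho>0$ and $\chi_2$ is also bounded away from $1$, then Eq.~\eqref{Hyp} holds with $s=1$, a fixed $C_0$, and $\xi=C\rho^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse cell map sends the origin to $-\beta$. Moving the center to $w_0=O(\rho)$ therefore changes $\beta$ into $\beta+(1-\bar a/a)w_0+O(\rho^2)$, up to a common phase. It changes $a$ by $O(\rho)$. Choose $w_0=-\Ex\beta/(1-\bar\chi_1)$. Then
\begin{equation}\label{beta}
|\beta|\le C\rho,\qquad|\Ex\beta|\le C\rho^2,\qquad\Ex|\beta|^2\ge c\rho^2 .
\end{equation}
For the last bound, note that $a_A/\bar a_A$ stays away from $1$. If the new $\beta_A$ is much smaller than $\rho$, then so is $w_0$, and the new $|\beta_B|$ is close to $\rho$.

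(a) Factor the $j$th cell matrix as $U_j(1+X_j)$, with $U_j=\operatorname{diag}(a_j,\bar a_j)/|a_j|$. By Eq.~\eqref{beta}, $X_j=O(\rho)$ and $\Ex X_j=O(\rho^2)$. Write the product of $j$ cells as $V_j(1+Z_j)$, where $V_j=U_j\cdots U_1$. Then
\[
Z_j-Z_{j-1}=V_{j-1}^{-1}X_jV_{j-1}(1+Z_{j-1}),
\]
and $X_j$ is independent of the earlier cells. Expanding the fourth power of the Hilbert-Schmidt norm, we find that $y_j=\Ex\|Z_j\|^4$ obeys
\[
y_j\le y_{j-1}+C\rho^2\left(y_{j-1}+\sqrt{y_{j-1}}+\rho^2\right),\qquad y_0=0 .
\]
The maximum $Y=\max_{j\le\ell}y_j$ thus satisfies $Y\le C\ell\rho^2(Y+\sqrt Y+\rho^2)$. For small $\ell\rho^2$ this gives $Y\le C(\ell\rho^2)^2$. Now $R(f(0))=|M_{12}|$ and $f'(0)=M_{22}^{-2}$, with $|M_{22}|\ge1$. Also $\Ex(V_\ell)_{22}^{-2}=\chi_1^\ell$. Both estimates in (a) follow.

(b) The change of coordinates alters norms by bounded factors. A real unit vector becomes $\mathbf e=(e^{i\theta},e^{-i\theta})/\sqrt2$. With $\omega=e^{-2i\theta}$ we have $\|T\mathbf e\|=|a||1+\beta\omega|$, and the new direction is $\omega'=(\bar a/a)\omega+O(\rho)$. Taylor expansion gives
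\[
\Ex\|T\mathbf e\|^{-1}=1-\tfrac14\Ex|\beta|^2-\re(\omega\,\Ex\beta)+\tfrac34\re(\omega^2\,\Ex\beta^2)+O(\rho^3).
\]
The oscillating terms are absorbed by the function
\[
\Phi(\omega)=1+\re\left[-\frac{\Ex\beta}{1-\bar\chi_1}\,\omega+\frac34\,\frac{\Ex\beta^2}{1-\bar\chi_2}\,\omega^2\right]=1+O(\rho^2).
\]
Indeed,
\[
\Ex\left[\|T\mathbf e\|^{-1}\Phi(\omega')\right]=\Phi(\omega)-\tfrac14\Ex|\beta|^2+O(\rho^3)\le(1-c\rho^2)\Phi(\omega).
\]
Iterating gives the first bound in Eq.~\eqref{Hyp}. The second follows by iterating $\Ex\|T\mathbf e\|^2\le1+C\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The spectrum lies in $[-2,W+2]$, so we may work in a compact set of points $(E,W)$.

(a) Fix a closed interval inside a band of the clean chain. For small $W$ we have $\rho\le CW$ there. Also $\chi_1$ is continuous in $E$ and lies within $O(W)$ of the clean multiplier, which differs from $1$ and has nonconstant phase. Hence $\ell\arg\chi_1$ sweeps an interval whose length is bounded below, uniformly in $\ell$ and in small $W$. By Eq.~\eqref{half}, some energy has $|1-\chi_1^\ell|\ge2\kappa$, with a fixed $\kappa>0$. For $W\le c\ell^{-1/2}$, Lemma~\ref{weak}(a) and Proposition~\ref{metal} apply at that energy.

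(b) The zeros of $Q$ with $W\in\mathcal W$ and $W<W_+$ form a compact set. On it, $T_A$ and $T_B$ are rotations about the same center. Their multipliers $a/\bar a$ differ from $1$ and from each other, because $T_A\ne\pm T_B$. Hence $|\chi_1|<1$ and $\chi_2\ne1$. By compactness, Lemma~\ref{weak} applies uniformly on a region $|Q|\le\delta_0$, with $|\chi_1|\le1-2\kappa$ for a fixed $\kappa>0$. In this region $\rho$ is comparable to the distance between the two fixed points. By Eq.~\eqref{F}, it is therefore comparable to $|Q|$.

For $|Q|<c\ell^{-1/2}$, Lemma~\ref{weak}(a) verifies Eq.~\eqref{metalhyp}, and $H$ is metallic. For $C\ell^{-1/2}\le|Q|\le\delta_0$, Lemma~\ref{weak}(b) gives $\ell/\xi\ge L_0$, and $H$ is localized. The points with $|Q|\ge\delta_0$ form a compact regular set, by Proposition~\ref{chain}. Lemma~\ref{compact} and Proposition~\ref{ins} localize them for all large $\ell$. For the finitely many remaining $\ell$, we increase $C$ until $\{|Q|\ge C\ell^{-1/2}\}$ misses the spectrum.

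(c) Remove the open gaps supplied by Lemma~\ref{gap}. What remains is a compact regular set, to which Lemma~\ref{compact} and Proposition~\ref{ins} apply.
\end{proof}

The metallic half of (b) did not use $W\ne W_1$. The metal therefore exists throughout $W_-\le W<W_+$, for every $\ell\ge1$. Moreover, Eq.~\eqref{moment} bounds the mean of $\im\Gamma$ from below on the extended bands, uniformly in $\ell$. An excitation of the root site in the infinite system thus has mean weight at least $c\ell^{-1/2}$ on extended states. The corresponding weight in the unbranched chain is zero.

\subsection{Multiple reentrant transitions}\label{Multiple}

Now replace the dimer by a uniform chain of $N\ge2$ sites with unit hopping. All sites of a cell carry the same random energy, $0$ or $W$, and the intercell hoppings are as before.

\begin{theorem}\label{multi}
For every $N\ge2$, all sufficiently small $t_2$, and all $\ell\ge\ell_0(N,t_2,q,K)$, there are nondegenerate intervals of disorder strengths
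\[
\mathcal M_1<\mathcal I_1<\mathcal M_2<\dots<\mathcal M_N<\mathcal I_N
\]
such that $H$ is metallic in some energy interval for $W\in\mathcal M_j$, and localized at all energies for $W\in\mathcal I_j$.
\end{theorem}

\begin{proof}
Define $p_0=1$, $p_1=x$ and $p_{n+1}=xp_n-p_{n-1}$. The levels of one cell are the simple zeros $\mu_j=2\cos[\pi j/(N+1)]$ of $p_N$, and $p_{N-1}(\mu_j)\ne0$. Equations~\eqref{T} and \eqref{F} become
\[
T=\frac1{t_2}\begin{pmatrix}-t_2^2p_{N-2}&-t_2p_{N-1}\\t_2p_{N-1}&p_N\end{pmatrix},\qquad F=\frac{p_N+t_2^2p_{N-2}}{t_2p_{N-1}} .
\]
Again $\det T=1$, $T^{-1}=\sigma_xT\sigma_x$ and $\zeta+1/\zeta=-F$, and $T\ne\pm1$ for $t_2<1$. The proofs of Lemmas~\ref{reg} and \ref{compact} and Propositions~\ref{metal} and \ref{ins} use no other property of the cell, so they apply unchanged. For bounded $\upsilon$,
\begin{equation}\label{Flin}
F(\mu_j+t_2\upsilon)=\upsilon\,p_N'(\mu_j)/p_{N-1}(\mu_j)+O(t_2).
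\end{equation}

For the metals, Eq.~\eqref{Flin} provides, for every $F_0\in(-1,1)$, points $x_j=\mu_j+O(t_2)$ with $F(x_j)=F_0$. Choose $F_0$ so that $T(x_1)^\ell\ne\pm1$, which excludes only finitely many values. At $E=x_1$ and $W=x_1-x_j$, both cell maps are rotations about one center. So $f(0)=0$ and $|f'(0)|=1$. For a wire of A cells $f'(0)\ne1$, and hence $\Ex f'(0)\ne1$. Proposition~\ref{metal} gives an interval $\mathcal M_j$ at $W=\mu_1-\mu_j+O(t_2)$.

For the insulators, choose a closed interval between $\mu_1-\mu_j$ and $\mu_1-\mu_{j+1}$ for each $j<N$, and one above $\mu_1-\mu_N$. Choose them so that they contain no difference of two levels. The intercell hopping has norm $t_2$. Every spectral energy is therefore within $t_2$ of some $\mu_i$ or $\mu_i+W$. At all such energies one of $|F(x)|$ and $|F(y)|$ is bounded, by Eq.~\eqref{Flin}, while the other is at least $c/t_2$. They differ when $t_2$ is small.

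Two of $T_A,T_B,T_AT_B$ can be traceless for only finitely many $W$. Indeed, $\tr T$ has finitely many zeros. For each such zero $x$, the polynomial $y\mapsto\tr T(x)T(y)$ is nonzero, since it equals $-2$ at $y=x$. Shrink the intervals to closed intervals $\mathcal I_j$ that avoid these values of $W$. Lemmas~\ref{reg} and \ref{compact} and Proposition~\ref{ins} then give complete localization for large $\ell$.
\end{proof}

\section{Conclusion}\label{Conclusion}

We have shown that sparse branching turns the reentrance of the random-dimer SSH chain into a sequence of true metal-insulator transitions. At a resonance the two kinds of cell have the same complex fixed point, and a junction preserves that point. Averaging over branches then stabilizes a whole band of extended states around it. Away from resonance, long wires localize every state. The boundaries $4\sqrt\Delta$ and $2(1+\Delta)$ and the band widths follow from this competition. With longer cells the metal can be destroyed and restored any prescribed number of times, although the disorder is independent from cell to cell and only its strength is varied.

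Some branching is necessary, since Proposition~\ref{chain} rules out a metal in the chain itself. Our estimates fix the order of the mobility edges but not their prefactor, and we have not estimated the smallest $\ell$ for which the insulating phases occur. Localization at the three values $W_+$, $W_1$, $W_2$, and in the limit $W\to\infty$ at fixed $\ell$, is not covered. It would be worthwhile to determine whether the same resonance produces a reentrant metal in a three-dimensional network of such wires.

\end{document}
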